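\documentclass[11pt, a4paper, notitlepage]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cnd}{Condition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\ex}{\operatorname{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{An elementary proof of the risk bounds for discretely sampled L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gugushvili bounded the mean square error of a Fourier estimator of the L\'evy density of a discretely observed L\'evy process of finite jump activity. A short proof of his bounds is given, for the same estimator and under weaker conditions. At each frequency the estimator involves a sample variance with complex weights, and recentring this variance expresses its error exactly through two centred sample means. No empirical process theory is used, and four moments suffice instead of twelve. A short proof of the logarithmic lower bound is also included.
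\end{abstract}

\section{Introduction}

The jumps of a L\'evy process are described by its L\'evy measure. When the process is recorded at a fixed sampling rate, individual jumps are not seen, and recovering this measure is an inverse problem. We consider a process $X=(X_t)_{t\geq0}$ with drift $\gamma$, diffusion parameter $\sigma^2$ and L\'evy density $\rho=\lambda f$, where $0<\lambda<\infty$ and $f$ is a probability density. The data are $X_1,\ldots,X_n$. The increments $Z_j=X_j-X_{j-1}$ are independent copies of a variable $Z$ with characteristic function
\begin{equation}\label{lk}
\phi(t)=\exp\left(i\gamma t-\tfrac12\sigma^2t^2+\phi_\rho(t)-\lambda\right),
\qquad \phi_\rho(t)=\int_\RR e^{ity}\rho(y)dy.
\end{equation}
The aim is to estimate $\rho(x)$ at a point $x\neq0$.

We recall the estimator of Gugushvili \cite{gug12}. If $\rho$ has a second moment, two differentiations of the exponent in \eqref{lk} give
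\begin{equation}\label{g}
g(t):=\left(\frac{\phi'(t)}{\phi(t)}\right)^2-\frac{\phi''(t)}{\phi(t)}
=\sigma^2-\phi_\rho''(t)=\sigma^2+\int_\RR e^{ity}y^2\rho(y)dy.
\end{equation}
Let $\hat\phi(t)=n^{-1}\sum_{j=1}^ne^{itZ_j}$. Given a threshold $\tau>0$, put
\[
\hat g(t)=\left(\frac{\hat\phi'(t)}{\hat\phi(t)}\right)^2-\frac{\hat\phi''(t)}{\hat\phi(t)}
\quad\text{on the event } G_t=\{|\hat\phi(t)|\geq\tau\},
\]
and $\hat g(t)=0$ otherwise. With a bandwidth $h>0$, the estimator is
\begin{equation}\label{est}
\hat\rho(x)=\frac1{2\pi x^2}\int_{-1/h}^{1/h}e^{-itx}\bigl(\hat g(t)-\hat\sigma^2\bigr)dt,
\end{equation}
where, for a kernel $v_h$ and a level $M_n>0$,
\begin{equation}\label{sig}
\hat\sigma^2=\int_\RR\hat\ell(t)v_h(t)dt,\qquad
\hat\ell(t)=\max\{\log|\hat\phi(t)|,-M_n\}.
\end{equation}
The estimator \eqref{sig} comes from \cite{gug09} and adapts an idea of \cite{br}. In \cite{gug09,gug12} the logarithm is also truncated from above at $M_n$, which has no effect because $|\hat\phi|\leq1$.

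The main theorem of \cite{gug12}, Theorem 2.3 there, bounds the mean square error of $\hat\rho(x)$ by a multiple of $(\log n)^{-\beta}$, uniformly over densities of smoothness $\beta$. Its proof derives a maximal inequality for $\hat\phi$ and its derivatives from entropy bounds, imports a risk bound for $\hat\sigma^2$ from \cite{gug09}, and works through nineteen error terms. Trabs \cite{trabs} and Steffen \cite{steffen} later studied closely related estimators, allowing infinite activity and the uniform loss. They combine a uniform bound on $\hat\phi-\phi$ and its derivatives, of the kind proved in \cite{nr}, with a linearisation and a remainder estimate, and obtain rates in probability.

Our proof needs none of these tools. On $G_t$ the complex weights $w_j=e^{itZ_j}/(n\hat\phi(t))$ sum to one, and
\begin{equation}\label{var}
\hat g(t)=\sum_{j=1}^nw_jZ_j^2-\Bigl(\sum_{j=1}^nw_jZ_j\Bigr)^2.
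\end{equation}
This is a weighted sample variance, and we treat it as one treats the ordinary sample variance, by centring the data at the true mean. The error becomes one centred average minus the square of another. The threshold $\tau$ controls the denominators, so each frequency can be handled separately.

Several ingredients have precedents. That the second derivative of a cumulant function is a tilted variance is classical. The recentred form of \eqref{var} is algebraically equivalent to $\hat g-g=-(\log(\hat\phi/\phi))''$, which is the expression linearised in \cite{kato,nrst,steffen}; here it is used exactly. Bounding moments frequency by frequency after thresholding follows Neumann \cite{neumann}, and was done for pure jump processes and the first logarithmic derivative in \cite{comte,kappus}. The integration by parts in the bias is taken from \cite{gug12}, and the computation of the bias of $\hat\sigma^2$ from \cite{gug09}.

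Section \ref{results} states the conditions and the theorems and compares them with those of \cite{gug12}. Section \ref{proofs} contains the proofs, which use no result from the papers cited above.

\section{Results}\label{results}

Throughout, $x\neq0$ is fixed, and $\Sigma,\Lambda,K,L,L',L'',\beta,\alpha,s,\kappa$ are positive constants. We write $a_n\lesssim b_n$ if $a_n\leq Cb_n$ for all $n\geq n_0$, where $C$ and $n_0$ do not depend on the triplet $(\gamma,\sigma^2,\rho)$ or on the frequency $t$. The first two conditions are common to all the upper bounds.

\begin{cnd}\label{ctrip}
The triplet satisfies $\sigma\in[0,\Sigma]$, $\lambda\in(0,\Lambda]$ and $\int_\RR y^4f(y)dy\leq K$.
\end{cnd}

In \cite{gug12} the twelfth moment of $f$ is bounded, $\gamma$ is bounded and $\phi_f''$ is integrable. These stronger requirements will not be needed.

\begin{cnd}\label{ctune}
The threshold is $\tau=\kappa|\log h|^{-1}e^{-\Sigma^2/(2h^2)}$. The truncation level is $M_n=m_nh^{-2}$, where $m_n\to\infty$ and $m_n\lesssim\log n$. The kernel is $v_h(t)=h^3v(ht)$, where $v$ is real, continuous and compactly supported, with
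\[
\int_\RR v(t)dt=0,\qquad -\frac12\int_\RR t^2v(t)dt=1.
\]
\end{cnd}

One misprint has been corrected here. Condition 2.8 of \cite{gug12} reads $m_n=|\log h|^{-1}$. However, the proof of Lemma 3.1 there uses $m_n\to\infty$, and so does Condition 2.6 of \cite{gug09}, from which the condition is quoted. With the printed choice $\hat\rho(x)$ is inconsistent, see Remark \ref{misprint}. Our condition admits $m_n=|\log h|$ and every sequence allowed in \cite{gug09}.

\begin{cnd}\label{cf}
The jump size density satisfies
\[
\int_\RR|t|^\beta|\phi_f(t)|dt\leq L,\qquad
\sup_t|t|^\beta|\phi_f(t)|\leq L',\qquad
\sup_t|t|^\beta|\phi_f'(t)|\leq L''.
\]
\end{cnd}

These are the smoothness assumptions of \cite{gug12}. Whenever $\phi_f$ is integrable, as it is here, $\rho$ denotes the continuous version of the L\'evy density.

\begin{cnd}\label{ch}
The bandwidth is $h=(\eta\log n)^{-1/2}$ with $0<\eta<1/\Sigma^2$. The function $v$ is supported in $[-1,1]$, and $v(t)=O(|t|^\beta)$ as $t\to0$.
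\end{cnd}

The range in \cite{gug12} is $0<\eta<1/(2\Sigma^2)$. The following result therefore contains the main theorem of that paper.

\begin{thm}\label{main}
Let $\mathcal T$ be the set of triplets satisfying Conditions \ref{ctrip} and \ref{cf}. Under Conditions \ref{ctune} and \ref{ch},
\[
\sup_{\mathcal T}\ex[(\hat\rho(x)-\rho(x))^2]\lesssim(\log n)^{-\beta}.
\]
\end{thm}

The matching lower bound, Theorem 2.4 of \cite{gug12}, also has a short proof.

\begin{thm}\label{lower}
Suppose that some probability density $f_0$ satisfies the moment bound of Condition \ref{ctrip} and the three bounds of Condition \ref{cf} with strict inequalities. Then
\[
\inf_{\widetilde\rho_n}\sup_{\mathcal T}\ex[(\widetilde\rho_n(x)-\rho(x))^2]\gtrsim(\log n)^{-\beta},
\]
where $\widetilde\rho_n$ ranges over all estimators. This remains true if the moment bound, in both the hypothesis and the definition of $\mathcal T$, is omitted or replaced by one of any other even order.
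\end{thm}

Some hypothesis like that on $f_0$ is necessary, since the class may be empty: for $\beta<1$ Condition \ref{cf} forces $1=\phi_f(0)\leq L'+L''/(1-\beta)$. The proof in \cite{gug12} likewise starts from a density satisfying the smoothness bounds with halved constants. It uses heavy tails and so has to omit the moment bound, whereas Theorems \ref{main} and \ref{lower} concern the same class.

We turn to supersmooth densities, the subject of the second upper bound in \cite{gug12}.

\begin{cnd}\label{cf2}
The jump size density satisfies $\int_\RR|\phi_f(t)|^2e^{2\alpha|t|^s}dt\leq L$ and, for $|t|\geq1$,
\[
|\phi_f(t)|\leq L'|t|^{(1-s)/2}e^{-\alpha|t|^s},\qquad
|\phi_f'(t)|\leq L''|t|^{(1-s)/2}e^{-\alpha|t|^s}.
\]
\end{cnd}

\begin{cnd}\label{ch2}
The bandwidth is the positive root of
\[
2\alpha h^{-s}+2\Sigma^2h^{-2}=\log n-(\log\log n)^2,
\]
and $v$ is supported in $\{1\leq|t|\leq\sqrt2\}$.
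\end{cnd}

\begin{thm}\label{super}
Let $\mathcal T'$ be the set of triplets satisfying Conditions \ref{ctrip} and \ref{cf2}, and assume Condition \ref{ctune}.
\begin{enumerate}
\item[(i)] Under Condition \ref{ch2},
\[
\sup_{\mathcal T'}\ex[(\hat\rho(x)-\rho(x))^2]\lesssim h^{s-1}e^{-2\alpha/h^s}.
\]
For $s=1$ this is of order $\exp(-2\alpha\sqrt{(\log n)/(2\Sigma^2)})$.
\item[(ii)] Let $s=1$, and let $1/h$ be the largest integer multiple of $\pi/|x|$ not exceeding $\sqrt{\log n}/\Sigma-2\alpha/\Sigma^2$. Then
\[
\sup_{\mathcal T'}\ex[(\hat\rho(x)-\rho(x))^2]\lesssim\exp\left(-2\alpha\sqrt{(\log n)/\Sigma^2}\right).
\]
\end{enumerate}
\end{thm}

Part (i) contains Theorem 2.6 of \cite{gug12}. The rate in part (ii) is announced there, without proof, as a minimax lower bound, together with the suggestion that $\hat\rho$ cannot attain it because it divides by $\hat\phi^2$. We do not prove that lower bound, but part (ii) shows that $\hat\rho(x)$ does attain the rate, with a bandwidth depending on $x$. The reason is visible in \eqref{key} below: the only quantity divided by $\hat\phi^2$ is itself the square of a centred average.

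\section{Proofs}\label{proofs}

For a random variable $Y$ write $\|Y\|_k=(\ex|Y|^k)^{1/k}$. If $\bar Y$ is the average of $n$ independent copies of a centred complex variable $Y$, then
\begin{equation}\label{mom}
\ex|\bar Y|^2=n^{-1}\ex|Y|^2,\qquad \ex|\bar Y|^4\leq3n^{-2}\ex|Y|^4.
\end{equation}
Indeed, on expanding the fourth power, only the at most $3n^2$ terms whose indices pair off have nonzero mean, and each mean has modulus at most $\ex|Y|^4$. We also note that \eqref{lk} and Condition \ref{ctrip} give
\begin{equation}\label{logphi}
\log|\phi(t)|=-\tfrac12\sigma^2t^2-\lambda+\Re\phi_\rho(t)\geq-\tfrac12\Sigma^2t^2-2\Lambda.
\end{equation}

The first lemma bounds the stochastic errors at a single frequency.

\begin{lem}\label{point}
Assume Condition \ref{ctrip} and fix $t\in\RR$.
\begin{enumerate}
\item[(i)] If $n^{-1/2}\leq\tau\leq|\phi(t)|/2$, then
$\|\hat g(t)-g(t)\|_2\lesssim(1+t^2)/(\tau\sqrt n)$.
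\item[(ii)] If $M_n\geq\max\{1,-\log|\phi(t)|\}$, then
$\bigl\|\hat\ell(t)-\log|\phi(t)|\bigr\|_2\leq2M_n/(|\phi(t)|\sqrt n)$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the argument $t$. Put $\delta=\hat\phi-\phi$, so that $\|\delta\|_2\leq n^{-1/2}$.

(i) Let $\mu=-i\phi'/\phi$. Then $\ex[Ze^{itZ}]=\mu\phi$ and, by \eqref{g}, $\ex[Z^2e^{itZ}]=(g+\mu^2)\phi$. Hence the summands of
\[
A=\frac1n\sum_{j=1}^n\bigl((Z_j-\mu)^2-g\bigr)e^{itZ_j},\qquad
B=\frac1n\sum_{j=1}^n(Z_j-\mu)e^{itZ_j}
\]
are centred. Since $\sum_jw_j=1$, the right-hand side of \eqref{var} is unchanged if we keep the weights and replace each $Z_j$ by $Z_j-\mu$. Therefore
\begin{equation}\label{key}
\hat g-g=A/\hat\phi-(B/\hat\phi)^2\qquad\text{on }G_t.
\end{equation}
Outside $G_t$ we have $\hat g=0$ and $|\delta|\geq\tau$. So in all cases
\begin{equation}\label{det}
|\hat g-g|\leq\frac{|A|}\tau+\frac{|B|^2}{\tau^2}+\frac{|g||\delta|}\tau.
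\end{equation}

By \eqref{g}, $|g|\leq g(0)\leq\Sigma^2+\Lambda\sqrt K$. The second and fourth cumulants of $Z$ are $g(0)$ and $\int y^4\rho(y)dy$, so $\ex[(Z-\ex Z)^4]\leq3g(0)^2+\Lambda K$. As $\mu(0)=\ex Z$ and $\mu'=ig$, it follows that $\|Z-\mu\|_4\lesssim1+|t|$. Now \eqref{mom} gives
\[
\|A\|_2\lesssim(1+t^2)/\sqrt n,\qquad \|B^2\|_2\lesssim(1+t^2)/n.
\]
Insert these bounds in \eqref{det} and use $\tau\sqrt n\geq1$.

(ii) It suffices to show that $\bigl|\hat\ell-\log|\phi|\bigr|\leq2M_n|\delta|/|\phi|$. If $|\delta|>|\phi|/2$, this holds because $\hat\ell$ and $\log|\phi|$ both lie in $[-M_n,0]$. Otherwise the mean value theorem gives $\bigl|\log|\hat\phi|-\log|\phi|\bigr|\leq2|\delta|/|\phi|$, and truncation at $-M_n$ cannot increase this distance.
\end{proof}

The second lemma integrates these bounds over the frequencies.

\begin{lem}\label{risk}
Assume Conditions \ref{ctrip} and \ref{ctune}, with $\phi_f$ integrable and $v$ supported in $[-a,a]$, $a\geq1$. Put $r_n=n^{-1/2}e^{a^2\Sigma^2/(2h^2)}$. If $h\to0$ and $r_n\log n\to0$, then
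\begin{equation}\label{master}
\begin{split}
\|\hat\rho(x)-\rho(x)\|_2\lesssim{}&|\phi_f(1/h)|+|\phi_f'(1/h)|+\int_{|t|>1/h}|\phi_f(t)|dt\\
&+\int_\RR|\phi_f(t)v_h(t)|dt+r_n(\log n)^2.
\end{split}
\end{equation}
If $\sin(x/h)=0$, one may omit the fourth term and take $a=1$, whatever the support of $v$.
\end{lem}

\begin{proof}
By \eqref{g} and \eqref{est}, $\hat\rho(x)-\rho(x)=T_1+T_2+T_3$, where
\begin{gather*}
T_1=-\frac1{2\pi x^2}\int_{-1/h}^{1/h}e^{-itx}\phi_\rho''(t)dt-\rho(x),\\
T_2=\frac1{2\pi x^2}\int_{-1/h}^{1/h}e^{-itx}\bigl(\hat g(t)-g(t)\bigr)dt,\qquad
T_3=\frac{\sin(x/h)}{\pi x^3}(\sigma^2-\hat\sigma^2).
\end{gather*}
Two integrations by parts and Fourier inversion give
\[
T_1=-\frac1{2\pi x^2}\Bigl[e^{-itx}\bigl(\phi_\rho'(t)+ix\phi_\rho(t)\bigr)\Bigr]_{-1/h}^{1/h}
-\frac1{2\pi}\int_{|t|>1/h}e^{-itx}\phi_\rho(t)dt.
\]
Since $\phi_\rho=\lambda\phi_f$, and $|\phi_f|$ and $|\phi_f'|$ are even, this yields the first three terms of \eqref{master}.

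From $r_n\to0$ we get $h^{-2}\lesssim\log n$, and so $1/(\tau\sqrt n)\lesssim r_n/h\to0$. Moreover $|\log h|\to\infty$ and $m_n\to\infty$. By \eqref{logphi}, for large $n$ Lemma \ref{point}(i) thus applies to all $|t|\leq1/h$, and Lemma \ref{point}(ii) to all $|t|\leq a/h$. Minkowski's integral inequality gives
\[
\|T_2\|_2\lesssim h^{-3}/(\tau\sqrt n)\lesssim r_n(\log n)^2.
\]
By \eqref{logphi} and the two integral conditions on $v$,
\[
\hat\sigma^2-\sigma^2=\int_\RR\Re\phi_\rho(t)\,v_h(t)dt+\int_\RR\bigl(\hat\ell(t)-\log|\phi(t)|\bigr)v_h(t)dt.
\]
Here $M_n\int|v_h|=m_n\int|v|\lesssim\log n$, and $1/(|\phi(t)|\sqrt n)\leq e^{2\Lambda}r_n$ on the support of $v_h$. Minkowski's inequality therefore gives
\[
\|T_3\|_2\lesssim\|\hat\sigma^2-\sigma^2\|_2\lesssim\int_\RR|\phi_f(t)v_h(t)|dt+r_n\log n.
\]
This proves \eqref{master}. For the last assertion, note that $v$ enters only through $T_3$, which vanishes when $\sin(x/h)=0$.
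\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{risk} with $a=1$, so that $r_n=n^{-(1-\eta\Sigma^2)/2}$ is a negative power of $n$. By Condition \ref{cf} the first three terms of \eqref{master} sum to at most $(L'+L''+L)h^\beta$. The fourth is $\lesssim h^{\beta+3}$, since $|v_h(t)|\lesssim h^{\beta+3}|t|^\beta$. Hence $\|\hat\rho(x)-\rho(x)\|_2\lesssim(\log n)^{-\beta/2}$.
\end{proof}

The main theorem is now proved. The rest of the section deals with the complementary statements.

\begin{rem}\label{misprint}
Suppose that $m_n=|\log h|^{-1}$ in the setting of Theorem \ref{main}. Then $|\hat\sigma^2|\leq m_n\int|v|\to0$. The terms $T_1$ and $T_2$ do not involve $m_n$, so
\[
\|\hat\rho(x)-\rho(x)\|_2=\frac{\sigma^2|\sin(x/h)|}{\pi|x|^3}+o(1).
\]
The sequence $1/h$ diverges with increments tending to zero, so for $\sigma>0$ the right-hand side does not tend to zero. The correction made in Condition \ref{ctune} is therefore necessary.
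\end{rem}

\begin{proof}[Proof of Theorem \ref{lower}]
We use Le Cam's two-point method, see Chapter 2 of \cite{tsyb}, with a sinusoidal perturbation, cf.\ \cite{kappus2,nr}. Let $p$ be the standard normal density. For $u\geq1$ and $\theta\in(0,1)$ define the probability densities
\[
p_\pm(y)=p(y)\bigl(1\pm u^{-\beta}\sin(uy)\bigr),\qquad f_\pm=(1-\theta)f_0+\theta p_\pm.
\]
We have $p_\pm\leq2p$ and
\[
\phi_{p_\pm}(t)=e^{-t^2/2}\pm\frac{u^{-\beta}}{2i}\left(e^{-(t+u)^2/2}-e^{-(t-u)^2/2}\right).
\]
Since $|t|/u\leq1+|t\pm u|$, each moment of $p_\pm$ and the three quantities in Condition \ref{cf} for $p_\pm$ are bounded uniformly in $u$. By convexity we can fix $\theta$ so small that both triplets $(0,\Sigma^2,\Lambda f_\pm)$ lie in $\mathcal T$ for all $u\geq1$.

Let $N$ be the centred normal density with variance $\Sigma^2$. Under these triplets $Z$ has the densities $q_\pm=e^{-\Lambda}\sum_{k\geq0}(\Lambda^k/k!)\,N*f_\pm^{*k}$. Exchanging one convolution factor at a time gives
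$\|N*(f_+^{*k}-f_-^{*k})\|_{L^1}\leq k\|N*(f_+-f_-)\|_{L^1}$. Completing the square gives $|N*(pe^{iu\cdot})|=e^{-cu^2}N*p$, where $c=\Sigma^2/(2+2\Sigma^2)$. Hence
\[
\|q_+^{\otimes n}-q_-^{\otimes n}\|_{L^1}\leq n\|q_+-q_-\|_{L^1}
\leq n\Lambda\|N*(f_+-f_-)\|_{L^1}\leq2n\Lambda u^{-\beta}e^{-cu^2}.
\]
Take the least $u\geq\sqrt{(\log n)/c}$ with $|\sin(ux)|=1$. The right-hand side then tends to zero, while the two values of $\rho(x)$ differ by $d=2\Lambda\theta p(x)u^{-\beta}\gtrsim(\log n)^{-\beta/2}$. For any estimator the two squared errors sum to at least $d^2/2$, so the two risks sum to at least
\[
\frac{d^2}2\int_{\RR^n}\min\{q_+^{\otimes n},q_-^{\otimes n}\}=\frac{d^2}2(1-o(1)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
In both parts $h\to0$ and $h^{-2}\lesssim\log n$. Put $b_n=h^{(s-1)/2}e^{-\alpha/h^s}$. By Condition \ref{cf2} the first two terms of \eqref{master} are $\lesssim b_n$. So is the third, because the Cauchy--Schwarz inequality and l'H\^opital's rule give
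\[
\left(\int_{|t|>1/h}|\phi_f(t)|dt\right)^2\leq2L\int_{1/h}^\infty e^{-2\alpha t^s}dt\sim\frac{L}{\alpha s}\,b_n^2.
\]

(i) Since $v_h$ vanishes on $(-1/h,1/h)$, the fourth term is at most $h^3\sup|v|$ times the third. With $a=\sqrt2$ the bandwidth equation gives $r_n=e^{-\alpha/h^s}e^{-(\log\log n)^2/2}$. The last factor decays faster than every power of $\log n$, so Lemma \ref{risk} applies and $r_n(\log n)^2\lesssim b_n$. For $s=1$, solving the quadratic equation gives $1/h=\sqrt{(\log n)/(2\Sigma^2)}+O(1)$.

(ii) Here $\sin(x/h)=0$, so we omit the fourth term and take $a=1$. We have $1/h=\sqrt{\log n}/\Sigma+O(1)$ and
\[
\log n\geq\Sigma^2\left(\frac1h+\frac{2\alpha}{\Sigma^2}\right)^2\geq\frac{\Sigma^2}{h^2}+\frac{4\alpha}h.
\]
Thus $r_n(\log n)^2\lesssim h^{-4}e^{-2\alpha/h}\lesssim b_n$, and Lemma \ref{risk} bounds the risk by a multiple of $b_n^2=e^{-2\alpha/h}\lesssim\exp(-2\alpha\sqrt{\log n}/\Sigma)$.
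\end{proof}

\end{document}
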